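\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pw}{\mathsf{w}}
\newcommand{\BG}{\mathsf{G}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A Weyl law for Aharonov--Bohm resonances]{A Weyl law for the resonances of the Aharonov--Bohm Hamiltonian}
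\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the distribution of high energy resonances of the Aharonov--Bohm Hamiltonian on $\RR^2$ with $N\geq2$ solenoids, no three of them collinear. In a sector below the real axis the resonances obey a Weyl law of order $r^2$, with a constant that depends on the positions of the solenoids but not on their fluxes. In every logarithmic region they lie on strings, and each pair of solenoids produces infinitely many strings. As a consequence, the resonances determine a generic configuration of solenoids.
\end{abstract}

\section{Introduction}
We study the scattering resonances of the magnetic Hamiltonian
\begin{equation*}
P=\left(\frac1i\nabla-\vec A\right)^2,\qquad \vec A=-\sum_{j=1}^N\alpha_j\nabla\theta_j,\qquad \theta_j(q)=\arg(q-a_j),
\end{equation*}
on $\RR^2=\CC$. It describes a charged particle moving among $N$ infinitely thin parallel solenoids placed at the points of $S=\{a_1,\dots,a_N\}$. The magnetic field vanishes off $S$, so the particle feels the fluxes $\alpha_j$ only through the Aharonov--Bohm effect \cite{AB}. We take the Friedrichs extension, write $d_{jk}=|a_j-a_k|$, and assume throughout that
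\begin{equation}\label{hyp}
N\geq 2,\qquad \alpha_j\in(0,1),\qquad \text{no three solenoids are collinear}.
\end{equation}
The integer parts of the fluxes can be removed by a gauge transformation. The last assumption is the usual one in this subject \cite{Y22,HW}.

A wave that hits a solenoid produces a diffracted wave, which was computed by Yang \cite{Y21}. When there are several solenoids, this wave is diffracted again and again. The resulting weak trapping creates resonances, that is, poles of the continuation of $(P-\lambda^2)^{-1}$ across the positive real axis. Let $\mathcal N(r,\psi)$ be the number of resonances with $1\leq|\lambda|\leq r$ and $-\psi\leq\arg\lambda\leq0$, counted with multiplicity. Our main result is the following.

\begin{theorem}\label{thmW}
There are $\psi_0>0$ and a real analytic function $c:(0,\psi_0)\to(0,\infty)$ with $c'>0$, both depending only on $S$, such that for $0<\psi<\psi_0$
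\begin{equation*}
\mathcal N(r,\psi)=c(\psi)\,r^2+o(r^2),\qquad r\to\infty.
\end{equation*}
Moreover,
\begin{equation*}
c(\psi)\sim\frac1{2\pi}\Big(\sum_{j<k}d_{jk}^2\Big)\frac{\psi}{\log(1/\psi)},\qquad\psi\to0.
\end{equation*}
\end{theorem}

The function $c$ is given by a finite dimensional variational problem; see \eqref{defg} and \eqref{defc}. Closer to the real axis we can locate the resonances. For $\nu>0$ let $\mathcal P_\nu$ be the set of pairs $\{j,k\}$ with $\nu d_{jk}-\frac12\in\NN$. Let $\mathcal V$ be the discrete set of those $\nu$ for which $\mathcal P_\nu\neq\emptyset$. Let $\vartheta_{kjl}\in(0,\pi)$ be the angle at $a_j$ of the triangle $a_ka_ja_l$.

\begin{theorem}\label{thmL}
For every $M>0$ there is $C$ such that each resonance with $\re\lambda\geq C$ and $-\im\lambda\leq M\log\re\lambda$ satisfies
\begin{equation}\label{string}
|\im\lambda+\nu\log\re\lambda|\leq C
\end{equation}
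for some $\nu\in\mathcal V$. For each $\nu\in\mathcal V$ and all large $C$, the number of resonances with $1\leq\re\lambda\leq r$ that satisfy \eqref{string} is
\begin{equation*}
\frac r\pi\sum_{\{j,k\}\in\mathcal P_\nu}d_{jk}+O(1).
\end{equation*}
Suppose that $\mathcal P_\nu$ consists of one pair $\{j,k\}$, and write $d=d_{jk}$ and $\nu d=m+\frac12$. Then, with finitely many exceptions, these resonances are simple and form a sequence
\begin{equation*}
\lambda_\ell=\frac{\pi\ell}d-i\nu\log\frac{\pi\ell}d+\frac i{2d}\log C_\nu+O(\ell^{-\delta}),\qquad\ell\in\NN,\ \ell\gg1,
\end{equation*}
for some $\delta>0$. Here, with $n_{jl}$ the integer nearest to $\nu d_{jl}$,
\begin{equation}\label{Cnu}
C_\nu=\frac{2(m!)^2\sin\pi\alpha_j\sin\pi\alpha_k}{\pi\,(-4id)^{2m+1}}\prod_{l\neq j,k}\Big(-\tan^2\frac{\vartheta_{kjl}}2\Big)^{n_{jl}}\Big(-\tan^2\frac{\vartheta_{jkl}}2\Big)^{n_{kl}}.
\end{equation}
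\end{theorem}

Thus every pair of solenoids produces infinitely many strings, while closed diffractive orbits through three or more solenoids produce no new logarithmic curves.

\begin{corollary}\label{corI}
Among Hamiltonians satisfying \eqref{hyp}, the resonances determine $N$ and the distances $d_{jk}$, as an unordered list with repetitions. For $S$ outside a null set in $\CC^N$, they determine $S$ up to an isometry of the plane and, if $N\geq3$, each of the numbers $\sin\pi\alpha_j$.
\end{corollary}

The proof has three steps. First we show that the resonances are, with multiplicity, the zeros of an explicit Fredholm determinant $\tau(\lambda)$. The underlying multiple scattering ansatz goes back to \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St89,St91}, and the proof that $\tau$ has no spurious zeros uses the twisted translation operators of \cite{Y21}. Next, Cauchy's determinant formula turns the Fredholm series into a sum of Coulomb gas integrals, with $n_e$ particles on each directed segment $e$ joining two solenoids. Series of this kind are familiar from the holonomic quantum fields of Sato--Miwa--Jimbo \cite{SMJ}. In a sector, the terms that matter have of the order of $|\lambda|$ particles and oscillatory integrands. We evaluate them uniformly by a complex version of the change of variables of Shcherbina \cite{Sh} and Bekerman--Figalli--Guionnet \cite{BFG}; see Guionnet--Kozlowski--Little \cite{GKL} for another treatment of complex potentials. Finally we show that a single term dominates the series at sufficiently many points. The sum over particle numbers resembles the sum over filling fractions of Bonnet--David--Eynard \cite{BDE}.

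Resonances near the real axis were found by Alexandrova--Tamura \cite{AT} for two widely separated magnetic fields, and by Tamura \cite{Ta} for three solenoids. Under \eqref{hyp}, Yang \cite{Y22} used the wave trace to show that there are at least $r^{1-\delta}$ resonances with $\re\lambda\leq r$ above the curve $-\im\lambda=(\frac1{2\max d_{jk}}+\epsilon)\log|\lambda|$. To our knowledge this was the best lower bound for general $N$. On conic manifolds, after the resonance-free regions of Baskin--Wunsch \cite{BW} and Galkowski \cite{Ga}, Hillairet--Wunsch \cite{HW} described the string closest to the real axis. They conjectured that, at least generically, all resonances in any logarithmic region lie on quantized logarithmic curves. Several strings were found by Burq \cite{Bu} for one analytic corner facing an obstacle. In one dimension they were found by Datchev--Marzuola--Wunsch \cite{DMW}, and Cunningham \cite{Cu} constructed a potential with infinitely many. Weyl laws of full order for resonances are known in one dimension \cite{Z87}, for problems that separate \cite{Z89,Ste,BY}, and for random perturbations \cite{Sj}. For obstacles in even dimensions, Christiansen \cite{Ch} proved a lower bound of full order on the whole logarithmic cover.

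What is new here is the following. Theorem \ref{thmW} replaces the lower bound $r^{1-\delta}$ by an asymptotic formula of order $r^2$. It holds for every configuration satisfying \eqref{hyp}, with no symmetry and no randomness. Theorem \ref{thmL} proves the Aharonov--Bohm analogue of the Hillairet--Wunsch conjecture and identifies all the curves. We do not treat collinear solenoids, sectors of large opening, or conic manifolds.

\section{Preliminaries}
Let $X=\CC\setminus S$ and $\Theta=\sum\alpha_j\theta_j$. On simply connected subsets of $X$ we have $P=e^{-i\Theta}(-\Delta)e^{i\Theta}$. We use the following criterion for the Friedrichs domain.

\begin{lemma}\label{domain}
If $u\in C^\infty(X)$ is bounded and $u,Pu\in L^2$, then $u$ is in the domain of $P$.
\end{lemma}
\begin{proof}
Logarithmic cutoffs at $S$ and at infinity give $\chi_i\in C_c^\infty(X;[0,1])$ with $\chi_i\to1$ pointwise and $\|\nabla\chi_i\|_{L^2}\to0$. Then $\la P\chi_iu,\chi_iu\ra=\re\la\chi_i^2Pu,u\ra+\|u\nabla\chi_i\|^2$ is bounded. So $u$ is in the form domain, and $Pu\in L^2$ gives the claim.
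\end{proof}

The resolvent $R(\lambda)=(P-\lambda^2)^{-1}$, $\im\lambda>0$, continues meromorphically to the logarithmic cover of $\CC\setminus\{0\}$ as an operator $L^2_{\rm comp}\to L^2_{\rm loc}$, with poles of finite rank \cite{Y22,CDY}. We only use the half-plane $\re\lambda>0$, reached from the first quadrant. The multiplicity of a resonance $\lambda_0$ is the rank of $\oint_{\lambda_0}R(\lambda)2\lambda\,d\lambda$.

Let $F$ be a meromorphic family of operators whose singular Laurent coefficients $F_{-1},F_{-2},\dots$ at a given point have finite rank. Let $\deg F$ be the dimension of the space of principal parts of $F\varphi$, where $\varphi$ ranges over holomorphic germs of vectors. It does not depend on the local coordinate. It equals the rank of the block matrix $(F_{-i-j-1})_{i,j\geq0}$, so it is unchanged by transposition.

\begin{lemma}\label{degree}
For nonempty open sets $U,U'\Subset X$, the multiplicity of $\lambda_0$ equals $\deg(\one_UR\one_{U'})$ at $\lambda_0$.
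\end{lemma}
\begin{proof}
Use the coordinate $\lambda^2$. On $C_c^\infty(X)$ we have $R_{-k-1}=(P-\lambda_0^2)R_{-k}=R_{-k}(P-\lambda_0^2)$ for $k\geq1$. Hence $(R_{-i-j-1})$ has the same rank as $R_{-1}$. The kernel of $R_{-k}$ is a finite sum of products of functions annihilated by a power of $P-\lambda_0^2$ or of its transpose. These functions are real analytic on the connected set $X$, so restriction to $U\times U'$ does not change the rank.
\end{proof}

Let $\gamma$ be the Sommerfeld contour
\begin{equation*}
\sigma(x)=2\operatorname{arcsinh}\big(e^{i\pi/4}x/2\big),\qquad x\in\RR.
\end{equation*}
It is the graph $\im\sigma=\arctan\sinh\re\sigma$, and it is symmetric under $\sigma\mapsto-\sigma$. We have $|\sigma'(x)|\leq1$, $e^{|\re\sigma(x)|}\leq C(1+|x|)^2$, and
\begin{equation}\label{gauss}
e^{i\lambda r\cosh\sigma(x)}=e^{i\lambda r}e^{-\lambda rx^2/2}.
\end{equation}
For $\re\lambda>0$,
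\begin{equation}\label{hankel}
\int_\gamma e^{i\lambda r\cosh\sigma+\alpha\sigma}d\sigma=i\pi e^{i\pi\alpha/2}H^{(1)}_\alpha(\lambda r).
\end{equation}
The curves $\omega e^\gamma$, $|\omega|=1$, are disjoint and fill $\CC\setminus\{0\}$. Since $\gamma$ is a Lipschitz graph,
\begin{equation}\label{sep}
|1-\omega e^{\sigma-\sigma'}|\geq c\,(1+|e^{\sigma-\sigma'}|),\qquad\sigma,\sigma'\in\gamma,
\end{equation}
locally uniformly in $\omega\neq1$ on the unit circle.

Let $E$ be the set of ordered pairs $e=(j,k)$, $j\neq k$, which we call edges. Write $e_-=j$, $e_+=k$, $\bar e=(k,j)$, and $a_k-a_j=d_e\omega_e$ with $d_e>0$ and $\omega_e=e^{i\varphi_e}$. By \eqref{hyp}, distinct edges with a common vertex have different $\omega_e$. The \emph{shadow ray} of $e$ is $\{a_k+r\omega_e:r>0\}$. Let $\theta_l[q,q']\in(-\pi,\pi)$ be the increment of $\theta_l$ along a segment $[q,q']$ that avoids $a_l$. Set
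\begin{equation*}
T_j(q)=\exp\Big(-i\sum_{l\neq j}\alpha_l\theta_l[a_j,q]\Big),\qquad h_e=\exp\Big(-i\sum_{l\neq j,k}\alpha_l\theta_l[a_j,a_k]\Big).
\end{equation*}
A point source $a_0$ that is not collinear with two solenoids is treated as an extra vertex with $\alpha_0=0$. It comes with the edges $E_0=\{(0,k):1\leq k\leq N\}$.

\section{A determinant for the resonances}
In this section $\re\lambda>0$. Let $\mathcal A$ be the class of families $f=(f_e)$ of functions that are holomorphic on $\gamma+i(-\delta,\delta)$, for some $\delta>0$, and are $O(e^{-M|\re\sigma|})$ there for every $M$. We think of $f_e$ as the amplitude of the wave arriving along $e$. For $f\in\mathcal A$ indexed by $E\cup E_0$, and $1\leq k\leq N$, put
\begin{equation}\label{Fk}
F_k(z)=-\frac{\sin\pi\alpha_k}\pi\sum_{e_+=k}\int_\gamma\frac{e^{-\alpha_k\sigma'}f_e(\sigma')}{1-z/(\omega_ee^{\sigma'})}\,d\sigma'.
\end{equation}
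Let $F_0$ be a constant. With $r_k=|q-a_k|$, the wave leaving $a_k$ is
\begin{equation}\label{uk}
u_k(q)=T_k(q)\int_\gamma e^{i\lambda r_k\cosh\sigma+\alpha_k\sigma}F_k(e^{i\theta_k}e^\sigma)\,d\sigma,\qquad0\leq k\leq N.
\end{equation}
For $k\geq1$ the function $F_k$ is holomorphic off the cuts $\omega_ee^\gamma$, $e_+=k$. By displacing the contour in \eqref{Fk}, we see that it continues a little across each cut from either side, and that it and its continuations are $O((1+|z|)^{-1})$. Since $0<\alpha_k<1$, \eqref{gauss} gives
\begin{equation}\label{ukbound}
|u_k(q)|\leq Ce^{-r_k\im\lambda},\qquad k\geq1,
\end{equation}
off the shadow rays.

\begin{lemma}\label{glue}
Let $W_e(\sigma)=h_ee^{i\lambda d_e\cosh\sigma}$. Suppose that $f\in\mathcal A$ satisfies
\begin{equation}\label{consist}
f_e(\sigma)=W_e(\sigma)\,e^{\alpha_j\sigma}F_j(\omega_ee^\sigma)\qquad\text{for all }e=(j,k)\in E\cup E_0.
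\end{equation}
Then $u=\sum_{j=0}^Nu_j$ extends to a smooth solution of $(P-\lambda^2)u=0$ on $X\setminus\{a_0\}$, and on $X$ if $F_0=0$.
\end{lemma}
\begin{proof}
The function $\pw(q,z)=\exp\big(i\lambda(\bar qz+q/z)/2\big)$ solves $(-\Delta-\lambda^2)\pw=0$ in $q$, and
\begin{equation}\label{planewave}
u_j(q)=T_j(q)e^{-i\alpha_j\theta_j}\int_{e^{i\theta_j}e^\gamma}\pw(q-a_j,z)\,z^{\alpha_j}F_j(z)\,\frac{dz}z.
\end{equation}
The contour may be rotated slightly as long as it crosses no cut, so locally it can be taken independent of $q$. The factor in front is locally a constant times $e^{-i\Theta}$. Thus $u_j$ is a solution off the shadow rays of the edges that begin or end at $j$. Two shadow rays can meet only if their edges have no common vertex. It therefore suffices to show that $u_j+u_k$ continues as a solution across the shadow ray of $e=(j,k)$.

Near a point of this ray put $\eta=\theta_k-\varphi_e$, which is small. For $\pm\eta>0$ we have $\theta_k[a_j,q]=\eta\mp\pi$. For $l\neq j,k$ we have $\theta_l[a_j,q]=\theta_l[a_j,a_k]+\theta_l[a_k,q]$. Hence
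\begin{equation*}
T_j=h_eT_k\,e^{i\alpha_j(\theta_j-\varphi_e)}e^{-i\alpha_k\eta}e^{\pm i\pi\alpha_k}.
\end{equation*}
Rotate the contour in \eqref{planewave} to $\omega_ee^\gamma$, and use \eqref{consist} together with the identity $\pw(q-a_j,\omega_ee^\sigma)=\pw(q-a_k,\omega_ee^\sigma)e^{i\lambda d_e\cosh\sigma}$. This gives
\begin{equation*}
u_j=e^{\pm i\pi\alpha_k}I,\qquad I=T_ke^{-i\alpha_k\eta}\int_\gamma\pw(q-a_k,\omega_ee^\sigma)f_e(\sigma)\,d\sigma.
\end{equation*}
On the other hand,
\begin{equation*}
u_k=T_ke^{-i\alpha_k\eta}\int_{\gamma+i\eta}\pw(q-a_k,\omega_ee^\sigma)\,e^{\alpha_k\sigma}F_k(\omega_ee^\sigma)\,d\sigma.
\end{equation*}
By Plemelj's formula, the boundary value of $e^{\alpha_k\sigma}F_k(\omega_ee^\sigma)$ from above $\gamma$, minus the one from below, is $-2i\sin(\pi\alpha_k)f_e$. So $u_j$ and $u_k$ continue as solutions from each side of the ray. The continuation from $\eta>0$ minus the one from $\eta<0$ is $2i\sin(\pi\alpha_k)I$ for $u_j$, and $-2i\sin(\pi\alpha_k)I$ for $u_k$. These cancel.
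\end{proof}

For $p=(e,\sigma)$ and $p'=(e',\sigma')$ define
\begin{equation}\label{Dkernel}
\DD(p,p')=-\frac{\sin\pi\alpha_j}\pi\,\frac{e^{\alpha_j(\sigma-\sigma')}}{1-(\omega_e/\omega_{e'})e^{\sigma-\sigma'}}\qquad\text{if }e_-=e'_+=j,
\end{equation}
and $\DD(p,p')=0$ if $e_-\neq e'_+$. Let $K(\lambda)=W\DD$ be the operator on $L^2(\gamma;\CC^E)$ with kernel $W_e(\sigma)\DD(p,p')$, integrated against $d\sigma'$. When $F_0=0$, \eqref{consist} reads $f=Kf$. By \eqref{gauss} and \eqref{sep}, $K$ maps $L^2$ into $\mathcal A$, and its kernel is a Schwartz function of $(\re\sigma,\re\sigma')$. So $K$ is a holomorphic family of trace class operators, and we set
\begin{equation*}
\tau(\lambda)=\det(I-K(\lambda)),\qquad\re\lambda>0.
\end{equation*}
Since $\|K(\lambda)\|\to0$ as $\im\lambda\to+\infty$, the function $\tau$ is not identically zero.

For $f\in\mathcal A$ indexed by $E$, write $F_k^f$ for \eqref{Fk}, and let $u^f$ be the sum of the functions \eqref{uk} over $k\geq1$.

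\begin{lemma}\label{inject}
If $f=K(\lambda)f$ and $u^f$ vanishes on a nonempty open set, then $f=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{glue}, $u^f$ is real analytic on $X$, so $u^f\equiv0$. Let $zf$ denote the family $(\omega_ee^\sigma f_e)$. The identity $\frac z{1-z/z'}=\frac{z'}{1-z/z'}-z'$ gives $zF^f_k=F_k^{zf}+c_k$ with constants $c_k$. Apply the twisted translation $e^{-i\Theta}\partial_{\bar q}e^{i\Theta}$ to \eqref{planewave} and use \eqref{hankel}. Off the shadow rays,
\begin{equation*}
0=\frac2{i\lambda}e^{-i\Theta}\partial_{\bar q}\big(e^{i\Theta}u^f\big)=u^{zf}+i\pi\sum_{k=1}^Nc_ke^{i\pi\alpha_k/2}\,T_k\,H^{(1)}_{\alpha_k}(\lambda r_k).
\end{equation*}
By \eqref{ukbound}, $u^{zf}$ is locally bounded, whereas $H^{(1)}_{\alpha_k}(\lambda r_k)$ is unbounded near $a_k$. So all $c_k$ vanish. It follows that $zf=K(zf)$ and $u^{zf}=0$. The finite dimensional space $\{f:f=Kf,\ u^f=0\}$ is thus invariant under multiplication by $z$. This multiplication has no eigenvectors, so the space is zero.
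\end{proof}

\begin{proposition}\label{zeros}
The resonances in $\re\lambda>0$ are the zeros of $\tau$, with the same multiplicities.
\end{proposition}
\begin{proof}
Choose small discs $U,U'$ such that no three of the points $q,a_0,a_1,\dots,a_N$ are collinear when $q\in\overline U$ and $a_0\in\overline{U'}$. Take $F_0=1/4\pi$, and let $\im\lambda>0$ with $\tau(\lambda)\neq0$. Then \eqref{consist} is solved by $f^0_e=W_e/4\pi$ on $E_0$ and by $f=(I-K)^{-1}W\DD f^0$ on $E$. By \eqref{hankel}, $u_0=\frac i4T_0H_0^{(1)}(\lambda r_0)$, so $(P-\lambda^2)u=\delta_{a_0}$ on $X$. If $\chi$ is a cutoff near $a_0$, then $u-\chi u_0$ is in the domain of $P$ by \eqref{ukbound} and Lemma \ref{domain}. Hence $u$ is the kernel of $R(\lambda)$ with pole at $a_0$, and
\begin{equation*}
\one_UR(\lambda)\one_{U'}=R_1(\lambda)+A(\lambda)(I-K(\lambda))^{-1}B(\lambda).
\end{equation*}
Here $Af=u^f|_U$, the operator $B$ has kernel $W\DD f^0$, and $R_1$ contains $u_0$ and the waves diffracted once. By \eqref{sep}, the families $R_1,A,B$ of bounded operators between $L^2$ spaces are holomorphic in $\re\lambda>0$. The identity therefore persists there.

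By Lemma \ref{inject}, $A$ is injective on $\ker(I-K)$. We claim that $B^t$ is injective on $\ker(I-K^t)$, where transposes refer to the bilinear pairings. Denote by a tilde the objects attached to the mirror configuration $\bar a_1,\dots,\bar a_N$ with the same fluxes. The definitions give
\begin{equation*}
\DD\big((e,\sigma),(e',\sigma')\big)=\tilde\DD\big((\bar e',-\sigma'),(\bar e,-\sigma)\big),\qquad h_e=\tilde h_{\bar e},\qquad h_{(0,k)}=\tilde T_k(\bar a_0).
\end{equation*}
If $g=K^tg$, then $\tilde f_{\bar e}(\sigma)=(Wg)_e(-\sigma)$ satisfies $\tilde f=\tilde K\tilde f$, and $B^tg(a_0)=\frac1{4\pi}\tilde u^{\tilde f}(\bar a_0)$. The claim follows from Lemma \ref{inject} for the mirror configuration.

If $(I-K)^{-1}\varphi$ has a pole at $\lambda_0$, its most singular coefficient lies in $\ker(I-K(\lambda_0))$, and so is not annihilated by $A(\lambda_0)$. Therefore $\deg A(I-K)^{-1}=\deg(I-K)^{-1}$. The same argument for the transposes gives $\deg A(I-K)^{-1}B=\deg A(I-K)^{-1}$. Finally, by the Gohberg--Sigal factorization \cite[Appendix C.4]{DZ}, near $\lambda_0$ the family $I-K$ equals $\operatorname{diag}((\lambda-\lambda_0)^{k_1},\dots,(\lambda-\lambda_0)^{k_s},I)$ up to invertible holomorphic factors. So $\deg(I-K)^{-1}=\sum k_i$ is the order of the zero of $\tau$. Lemma \ref{degree} finishes the proof.
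\end{proof}

\section{The determinant as a Coulomb gas}
In this section and the next, the constants depend only on $S$ unless stated otherwise. For vectors indexed by $E$ we write $|n|=\sum|n_e|$ and $\|n\|^2=\sum|n_e|^2$, and $n!=\prod n_e!$. The Fredholm series is
\begin{equation*}
\tau=\sum_{n\in\NN^E}Z_n,\qquad Z_n=\frac{(-1)^{|n|}}{n!}\int_{\gamma^{|n|}}\det\big[K(p,p')\big]\prod_pd\sigma_p,
\end{equation*}
summed in order of increasing $|n|$. Here $p,p'$ run over $|n|$ \emph{particles} $(e(p),\sigma_p)$, of which $n_e$ lie on the edge $e$. We call $n$ \emph{balanced} if $\sum_{e_-=j}n_e=\sum_{e_+=j}n_e$ for all $j$. We call it \emph{symmetric} if it is invariant under the \emph{reversal} $n_e\leftrightarrow n_{\bar e}$. Symmetric vectors are balanced. Put
\begin{gather*}
Q_{ee'}=\delta_{e_-e'_-}+\delta_{e_+e'_+}-\delta_{e_-e'_+}-\delta_{e_+e'_-},\\
\beta_e=\alpha_{e_-}-\alpha_{e_+},\qquad b_e=\frac1\pi\sqrt{\sin\pi\alpha_{e_-}\sin\pi\alpha_{e_+}}.
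\end{gather*}
For $e\neq e'$ with $Q_{ee'}\neq0$, set $\varphi_{ee'}=\varphi_e-\varphi_{e'}$ and
\begin{equation*}
B_{ee'}=Q_{ee'}\log\Big|2\sin\frac{\varphi_{ee'}}2\Big|,\qquad L_{ee'}(x,x')=Q_{ee'}\log\frac{\sinh\frac12(\sigma(x)-\sigma(x')+i\varphi_{ee'})}{\sinh\frac i2\varphi_{ee'}}.
\end{equation*}
Set both equal to zero if $Q_{ee'}=0$. On the diagonal set
\begin{equation*}
B_{ee}=0,\qquad L_{ee}(x,x')=2\log\frac{2\sinh\frac12(\sigma(x)-\sigma(x'))}{e^{i\pi/4}(x-x')}.
\end{equation*}
The branches are fixed by $L_{ee'}(0,0)=0$. Note that $L_{ee'}(x,x')=L_{e'e}(x',x)$, and that $B_{ee'}$ and $L_{ee'}$ are unchanged when both edges are reversed.

\begin{lemma}\label{gas}
If $n$ is not balanced, then $Z_n=0$. If $n$ is balanced, then
\begin{equation*}
Z_n=\iota_n\,e^{\frac12\sum B_{ee'}n_en_{e'}}\prod_e\big(b_ee^{i\lambda d_e}\big)^{n_e}\,I_n,
\end{equation*}
where $|\iota_n|=1$, $\iota_n$ does not depend on $\lambda$, and
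\begin{equation*}
I_n=\frac1{n!}\int_{\RR^{|n|}}\prod_e\Van(x^e)^2\,\exp\Big(\sum_p\big(\beta_{e(p)}\sigma(x_p)-\tfrac\lambda2d_{e(p)}x_p^2\big)+\frac12\sum_{p,p'}L_{e(p)e(p')}(x_p,x_{p'})\Big)dx.
\end{equation*}
Here $\Van(x^e)$ is the Vandermonde determinant of the variables on $e$, and the double sum includes $p=p'$.
\end{lemma}
\begin{proof}
Group the rows by $e_-$ and the columns by $e_+$. The matrix becomes block diagonal, and its determinant vanishes unless the blocks are square. With $\zeta_p=\sigma_p+i\varphi_{e(p)}$, the entries of the $j$th block of $\DD$ are
\begin{equation*}
-\frac{\sin\pi\alpha_j}\pi\,\frac{e^{\alpha_j(\sigma_p-\sigma_{p'})}e^{(\zeta_{p'}-\zeta_p)/2}}{2\sinh\frac12(\zeta_{p'}-\zeta_p)}.
\end{equation*}
Each particle labels one row and one column, so the factors $e^{\pm\zeta_p/2}$ cancel. Cauchy's determinant formula, applied to each block, gives
\begin{equation}\label{product}
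\det\big[K(p,p')\big]=\pm\prod_pb_{e(p)}W_{e(p)}(\sigma_p)e^{\beta_{e(p)}\sigma_p}\prod_{p<p'}\Big(2\sinh\frac{\zeta_p-\zeta_{p'}}2\Big)^{Q_{e(p)e(p')}}.
\end{equation}
Now substitute $\sigma_p=\sigma(x_p)$ and use \eqref{gauss}. The Jacobian is $\sigma'(x)=e^{i\pi/4}e^{L_{ee}(x,x)/2}$, which accounts for the terms $p=p'$.
\end{proof}

The terms with too many particles can be discarded.

\begin{lemma}\label{tail}
For each $\epsilon>0$ there is $\psi_1>0$, depending only on $\epsilon$ and $S$, such that
\begin{equation*}
\sum_{|n|>\epsilon|\lambda|}Z_n=O(e^{-|\lambda|}),\qquad|\arg\lambda|\leq\psi_1,\quad|\lambda|\to\infty.
\end{equation*}
\end{lemma}
\begin{proof}
The kernel $\DD$ is bounded. For some $\rho_1>0$ it is holomorphic and bounded in $|\sigma|\leq2\rho_1$, uniformly in $p'$. Let $k=\lfloor\epsilon|\lambda|/2|E|\rfloor$. Define $K_1$ as $\one_{|\sigma|\leq\rho_1}W_e(\sigma)$ times the Taylor polynomial of $\DD$ in $\sigma$ of degree less than $k$, and put $K_2=K-K_1$. With $d_*=\max d_e$ and $\sigma=\sigma(x)$, \eqref{gauss} gives, for large $|\lambda|$,
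\begin{equation*}
|K_1|\leq Ce^{d_*\psi_1|\lambda|}e^{-x^2},\qquad|K_2|\leq Ce^{(d_*\psi_1-c)|\lambda|}e^{-x^2},
\end{equation*}
where $c>0$ depends on $\epsilon$ but not on $\psi_1\leq\pi/8$. For $m>\epsilon|\lambda|$, an $m\times m$ matrix $[K_1(p,p')]$ has rank at most $|E|k\leq m/2$. Expand $\det[K_1+K_2]$ by columns. Only terms with at least $m/2$ columns from $K_2$ survive. Hadamard's inequality then gives
\begin{equation*}
\Big|\sum_{|n|=m}Z_n\Big|\leq\frac{2^mm^{m/2}}{m!}\Big(Ce^{(d_*\psi_1-c/2)|\lambda|}\Big)^m.
\end{equation*}
Take $d_*\psi_1\leq c/4$ and sum over $m$.
\end{proof}

\section{Uniform asymptotics of the integrals}
Let $\BG(m)=\prod_{j=0}^{m-1}j!$. If $L$ and $\beta$ are replaced by zero, $I_n$ becomes the Gaussian integral
\begin{equation*}
I_n^0=\prod_e(2\pi)^{n_e/2}\,\BG(n_e)\,(\lambda d_e)^{-n_e^2/2}.
\end{equation*}

\begin{proposition}\label{main}
There are $\epsilon_0>0$ and holomorphic functions $\Phi(t)=O(|t|^3)$ and $\Psi(t)=O(|t|^2)$ near $\{t\in\CC^E:|t|\leq\epsilon_0\}$ such that
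\begin{equation*}
I_n=I_n^0\exp\big(\lambda^2\Phi(n/\lambda)+\lambda\Psi(n/\lambda)\big)(1+\mathcal R),\qquad|\mathcal R|\leq C\sqrt{|n|/|\lambda|}\leq\tfrac12,
\end{equation*}
for $|\arg\lambda|\leq\pi/8$, $|\lambda|$ large and $|n|\leq\epsilon_0|\lambda|$. The function $\Phi$ depends only on $S$ and is invariant under reversal.
\end{proposition}

We first fix some notation. Choose $\rho\in(0,1)$ so small that $\sigma$ and all $L_{ee'}$ are holomorphic for $|x|,|x'|\leq2\rho$, and that the factors of \eqref{product} with $Q<0$ are bounded for $x,x'\in\RR\cup\{|x|\leq2\rho\}$. For $s\in\CC$ define the semicircle average
\begin{equation*}
\la f\ra_s=\frac1{2\pi}\int_{-2}^2f(\sqrt s\,u)\sqrt{4-u^2}\,du.
\end{equation*}
Since $\la y^{2k}\ra_s=\frac1{k+1}\binom{2k}ks^k$ and the odd moments vanish, this is a holomorphic family of functionals on $H^\infty(|y|<\rho/2)$ for small $s$. Let $\eta$ be a finite measure supported in $|y|<\rho/2$, and put
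\begin{equation*}
\|\eta\|=\sum_{l\geq0}(\rho/2)^{-l}|\eta(y^l)|.
\end{equation*}
By Cauchy's estimates, $|\eta(f)|\leq\|\eta\|\sup|f|$ for $f$ holomorphic in $|y|<\rho/2$. Likewise $|(\eta\otimes\eta')(f)|\leq\|\eta\|\|\eta'\|\sup|f|$ for $f$ holomorphic in the bidisc.

\begin{lemma}\label{gue}
Let $y_1,\dots,y_m\in\RR$ have a law proportional to $\Van(y)^2e^{-\Lambda\sum y_p^2/2}dy$. Let $\Omega$ be the event that all $|y_p|\leq\rho/8$, and put $s=m/\Lambda$ and $\eta=\sum\delta_{y_p}-m\la\cdot\ra_s$. If $s$ is small, then
\begin{equation*}
\mathbb P(\Omega^c)\leq Ce^{-c\Lambda},\qquad\mathbb E\big[\one_\Omega\,e^{c\|\eta\|^2/s}\big]\leq2.
\end{equation*}
\end{lemma}
\begin{proof}
The $y_p$ are the eigenvalues of $\sqrt s\,\mathsf H$, where $\mathsf H$ is an $m\times m$ Hermitian matrix with density proportional to $e^{-m\Tr\mathsf H^2/2}$. We use three known facts, in which the constants are absolute.
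\begin{itemize}
\item[(a)] $\mathbb P(\|\mathsf H\|>u)\leq Ce^{-cmu^2}$ for $u\geq u_0$ \cite[Section 2.3]{Tao}.
\item[(b)] The distribution function of the mean eigenvalue distribution of $\mathsf H$ differs from that of the semicircle law by at most $C/m$ \cite{GT}.
\item[(c)] If $f$ is real and $1$-Lipschitz, then $\mathbb P(|\Tr f(\mathsf H)-\mathbb E\Tr f(\mathsf H)|>u)\leq2e^{-cu^2}$ \cite[Section 2.3]{AGZ}.
\end{itemize}
The first claim follows from (a). Integrating by parts, (a) and (b) give $|\mathbb E\Tr f(\mathsf H)-m\la f\ra_1|\leq C$ for $1$-Lipschitz $f$. Together with (c), this shows that $\eta(f)$ has sub-Gaussian norm at most $C\sqrt s\operatorname{Lip}(f)$. (The sub-Gaussian norm of $Y$ is the least $b$ with $\mathbb Ee^{Y^2/b^2}\leq2$.) Let $f_l$ be the $l$th power of the nearest point projection onto $[-\rho/8,\rho/8]$. Then $\operatorname{Lip}(f_l)\leq l(\rho/8)^{l-1}$, and $\eta(y^l)=\eta(f_l)$ on $\Omega$. By the triangle inequality, $\one_\Omega\|\eta\|$ has sub-Gaussian norm at most $C\sqrt s\sum l4^{-l}$.
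\end{proof}

Next we construct the change of variables. Let $\mathcal B=H^\infty(|y|<\rho)$. For small $v\in\mathcal B^E$, put $\xi_e(y)=y+v_e(y)$ and
\begin{equation*}
L^v_{ee'}(y,y')=L_{ee'}\big(\xi_e(y),\xi_{e'}(y')\big)+2\delta_{ee'}\log\frac{\xi_e(y)-\xi_e(y')}{y-y'}.
\end{equation*}
For $t\in\CC^E$ we abbreviate $\la\cdot\ra_{t_e/d_e}$ to $\la\cdot\ra_e$.

\begin{lemma}\label{transport}
For small $t\in\CC^E$ there is a unique small $v=v(t)$ such that, for each $e$,
\begin{equation}\label{fixed}
\frac{d_e}2\big(\xi_e(y)^2-y^2\big)-\sum_{e'}t_{e'}\la L^v_{ee'}(y,\cdot)\ra_{e'}
\end{equation}
is a constant $c_e(t)$. Both $v$ and $c_e$ are holomorphic in $t$ and are $O(|t|)$.
\end{lemma}
\begin{proof}
By the maximum principle in $y$, the difference quotient of $v_e$ is bounded by $4\|v_e\|_\infty/\rho$ for $|y|<\rho$ and $|y'|<\rho/2$. So \eqref{fixed} defines a holomorphic map from a neighborhood of $(v,t)=(0,0)$ to $(\mathcal B/\CC)^E$. It vanishes at the origin, where its derivative in $v$ is $v\mapsto(d_eyv_e)$. This is an isomorphism $\mathcal B^E\to(\mathcal B/\CC)^E$, and the implicit function theorem applies.
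\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
With $v=v(t)$, define
\begin{align*}
\Phi(t)&=-\frac12\sum_ed_et_e\la\xi_e^2-y^2\ra_e+\frac12\sum_{e,e'}t_et_{e'}\big(\la\cdot\ra_e\otimes\la\cdot\ra_{e'}\big)(L^v_{ee'}),\\
\Psi(t)&=\sum_e\beta_et_e\la\sigma\circ\xi_e\ra_e.
\end{align*}
We have $\la f\ra_e=f(0)+O(|t|\sup|f|)$ and $v=O(|t|)$. This gives the stated orders of vanishing. The fluxes do not enter $\Phi$, and the uniqueness in Lemma \ref{transport} shows that $\Phi$ is invariant under reversal.

Let $n\neq0$, $t=n/\lambda$ and $\lambda=|\lambda|e^{-i\psi}$. We deform the contour of each particle on $e$ inside the disc $|x|<\rho$, where the integrand is holomorphic. The new contour has an \emph{inner} part $\xi_e\big(e^{i\psi/2}[-\rho/8,\rho/8]\big)$. Its \emph{outer} part consists of the segments from the endpoints of the inner part to $\pm\rho/8$, and the real half-lines beyond. If $\epsilon_0$ is small, then on the outer part
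\begin{equation}\label{outer}
|x|\geq\rho/10,\qquad\re(\lambda x^2)\geq c|\lambda||x|^2.
\end{equation}

\emph{An identity for inner particles.} Consider any number of inner particles $x_p=\xi_{e(p)}(y_p)$, and let $\mu_e$ be the sum of the $\delta_{y_p}$ over those on $e$. In the variables $y$, their integrand, Jacobian included, is $e^{\mathcal S}\prod_e\Van(y^e)^2\prod_pe^{-\lambda d_{e(p)}y_p^2/2}$, where
\begin{equation*}
\mathcal S=-\frac\lambda2\sum_ed_e\,\mu_e(\xi_e^2-y^2)+\frac12\sum_{e,e'}(\mu_e\otimes\mu_{e'})(L^v_{ee'})+\sum_e\beta_e\,\mu_e(\sigma\circ\xi_e).
\end{equation*}
Write $\mu_e=n_e\la\cdot\ra_e+\eta_e$ and expand. By Lemma \ref{transport},
\begin{equation}\label{identity}
\mathcal S=\lambda^2\Phi(t)+\lambda\Psi(t)-\lambda\sum_ec_e\,\eta_e(1)+\frac12\sum_{e,e'}(\eta_e\otimes\eta_{e'})(L^v_{ee'})+\sum_e\beta_e\,\eta_e(\sigma\circ\xi_e).
\end{equation}

\emph{All particles inner.} Here $\eta_e(1)=0$, so the last three terms of \eqref{identity} add up to a quantity $\mathcal S'$ with $|\mathcal S'|\leq C\sum_e(\|\eta_e\|+\|\eta_e\|^2)$. The rotation $y\mapsto e^{-i\psi/2}y$ makes the Gaussian weight positive, turns $\la\cdot\ra_e$ into the real semicircle law with $s=n_e/(|\lambda|d_e)$, and preserves $\|\eta_e\|$. Hence this part of $I_n$ equals
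\begin{equation*}
I_n^0\,e^{\lambda^2\Phi+\lambda\Psi}\;\mathbb E\big[\one_\Omega\,e^{\mathcal S'}\big].
\end{equation*}
The expectation is over independent ensembles as in Lemma \ref{gue}, one for each edge, with $\Lambda=|\lambda|d_e$, and $\Omega$ is the intersection of the corresponding events. Use $|e^{\mathcal S'}-1|\leq|\mathcal S'|e^{|\mathcal S'|}$. For small $\epsilon_0$ the lemma shows that the expectation is $1+O(\sqrt{|t|})$.

\emph{Some particles outer.} Suppose that $k_e$ particles on $e$ are outer, with $k\neq0$, and let $m=n-k$. On the new contours, each two-particle factor of the integrand is bounded by $C(1+|x|)^2(1+|x'|)^2$, and $|\sigma'(x)e^{\beta_e\sigma(x)}|\leq C(1+|x|)^2$. So the factors involving outer particles are bounded by
\begin{equation*}
\prod_{p\text{ outer}}\big(C(1+|x_p|)\big)^{C|n|}e^{-c|\lambda||x_p|^2}.
\end{equation*}
By \eqref{outer}, the integral of this is at most $e^{-c_1|\lambda||k|}$, where $c_1>0$ does not depend on $\epsilon_0$ once $\epsilon_0$ is small.

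For the $m$ inner particles we use \eqref{identity}, still with $t=n/\lambda$. Write $\eta_e=\eta_e'+\eta_e''$, where $\eta_e'=\mu_e-m_e\la\cdot\ra_{m_e/(\lambda d_e)}$. The formula for the semicircle moments gives $\|\eta''_e\|\leq Ck_e$. Also $\|\eta_e'\|\leq C|n|$ and $|\lambda c_e|\leq C|n|$. Therefore
\begin{equation*}
|\mathcal S-\lambda^2\Phi-\lambda\Psi|\leq C|n||k|+C\sum_e\big(\|\eta'_e\|+\|\eta'_e\|^2\big).
\end{equation*}
Apply Lemma \ref{gue} to $\eta'$ and count the choices of outer particles. The contribution of these configurations to $I_n$ is at most
\begin{equation*}
\frac C{k!}\,e^{(C|n|-c_1|\lambda|)|k|}\,\big|I^0_m\,e^{\lambda^2\Phi+\lambda\Psi}\big|.
\end{equation*}
The ratio $|I_m^0/I_n^0|$ is a product of $|k|$ factors $(2\pi)^{-1/2}(|\lambda|d_e)^{j+1/2}/j!$ with $j\leq\epsilon_0|\lambda|$. Each is at most $\exp\big(C\log|\lambda|+C\epsilon_0\log(1/\epsilon_0)|\lambda|\big)$. So for small $\epsilon_0$ the sum over $k\neq0$ is $O(e^{-c_1|\lambda|/2})\,|I_n^0e^{\lambda^2\Phi+\lambda\Psi}|$, which can be absorbed in $\mathcal R$.
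\end{proof}

We record the size of $Z_n$. For $t\in[0,\infty)^E$ with $|t|\leq\epsilon_0$, let
\begin{multline}\label{defH}
H(t,\psi)=\sum_e\Big(t_ed_e\sin\psi+\frac{t_e^2}2\Big(\log\frac{t_e}{d_e}-\frac32\Big)\Big)\\+\frac12\sum_{e,e'}B_{ee'}t_et_{e'}+\re\big(e^{-2i\psi}\Phi(e^{i\psi}t)\big),
\end{multline}
and put $\kappa_e=\log(2\pi b_e)\leq\log2$. Barnes' formula states that
\begin{equation*}
\log\BG(m)=\frac{m^2}2\log m-\frac{3m^2}4+\frac m2\log2\pi-\frac1{12}\log(1+m)+O(1).
\end{equation*}
With Lemma \ref{gas} and Proposition \ref{main}, it gives, for balanced $n$ with $|n|\leq\epsilon_0|\lambda|$ and $\lambda=|\lambda|e^{-i\psi}$,
\begin{equation}\label{size}
\log|Z_n|=|\lambda|^2H\Big(\frac n{|\lambda|},\psi\Big)+\kappa\cdot n-\frac1{12}\sum_e\log(1+n_e)+\re\lambda\Psi\Big(\frac n\lambda\Big)+O(1).
\end{equation}
Both $H$ and $\kappa$ are invariant under reversal. After decreasing $\epsilon_0$, we also have
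\begin{equation}\label{Hbound}
H(t,\psi)\leq\sin\psi\,(d\cdot t)-c|t|^2\log(1/|t|),\qquad d=(d_e).
\end{equation}

\section{Resonances in logarithmic regions}
In this section the constants may depend on the fluxes. For each fixed balanced $n$, Lemma \ref{gas} and Proposition \ref{main} give
\begin{equation}\label{fixedn}
Z_n=c_n\,\lambda^{-\|n\|^2/2}e^{i\lambda d\cdot n}\big(1+O(|\lambda|^{-1/2})\big),\qquad c_n\neq0,\quad c_0=1.
\end{equation}

\begin{lemma}\label{coeff}
If $n$ is symmetric, then
\begin{equation*}
c_n=\prod_{j<k}\Big(-\frac2\pi\sin\pi\alpha_j\sin\pi\alpha_k\Big)^{n_{jk}}\frac{\BG(n_{jk})^2}{(-4id_{jk})^{n_{jk}^2}}\ \prod_j\prod_{\substack{k<l\\k,l\neq j}}\Big(-\tan^2\frac{\vartheta_{kjl}}2\Big)^{n_{jk}n_{jl}}.
\end{equation*}
\end{lemma}
\begin{proof}
By Proposition \ref{main}, $c_n$ is determined by the terms of lowest degree of $\det[\DD(p,p')]$ at $\sigma=0$. Pair each particle $p$ on $e$ with a particle $\bar p$ on $\bar e$. Permuting the columns by $p\mapsto\bar p$ gives the sign $(-1)^{|n|/2}$. The rows and columns of the $j$th block are now both indexed by the particles leaving $j$. Up to row and column factors that equal $1$ at $\sigma=0$, its entries are
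\begin{equation*}
-\frac{\sin\pi\alpha_j}\pi\,\frac{z'_{p'}}{z_p+z'_{p'}},\qquad z_p=\omega_{e(p)}e^{\sigma_p},\quad z'_p=\omega_{e(p)}e^{\sigma_{\bar p}}.
\end{equation*}
Apply Cauchy's formula and keep the lowest degree. Each edge $e$ leaving $j$ contributes $2^{-n_e^2}\Van(\sigma^e)\Van(\sigma^{\bar e})$. Each pair of particles on $e=(j,k)$ and $e'=(j,l)$, $k\neq l$, contributes
\begin{equation*}
\Big(\frac{\omega_e-\omega_{e'}}{\omega_e+\omega_{e'}}\Big)^2=-\tan^2\frac{\vartheta_{kjl}}2.
\end{equation*}
Finally $h_eh_{\bar e}=1$, $|n|$ is even, and $\sigma(x)=e^{i\pi/4}x+O(x^3)$. The Gaussian integral $I_n^0$ now gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
Take $M'>\max(M,\min\mathcal V)$ with $M'\notin\mathcal V$. Consider large $\lambda$ for which $\upsilon=-\im\lambda/\log|\lambda|$ lies in $[-1,M']$. By \eqref{size} and \eqref{Hbound}, for $0<|n|\leq\epsilon_0|\lambda|$,
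\begin{equation*}
\log|Z_n|\leq|n|\Big(C\log|\lambda|-c|n|\log\frac{|\lambda|}{|n|}\Big).
\end{equation*}
The function $m\log(|\lambda|/m)$ is increasing for $m\leq\epsilon_0|\lambda|$. So for every large fixed $m_0$ we have $|Z_n|\leq|\lambda|^{-|n|}$ when $m_0<|n|\leq\epsilon_0|\lambda|$. Together with Lemma \ref{tail}, this gives
\begin{equation}\label{finite}
\tau(\lambda)=\sum_{|n|\leq m_0}Z_n+O(|\lambda|^{-1}).
\end{equation}
By \eqref{fixedn}, a balanced term of this sum has modulus comparable to $|\lambda|$ raised to the power
\begin{equation}\label{power}
\sum_e\big(\upsilon d_en_e-\tfrac12n_e^2\big).
\end{equation}
This is maximal on $\NN^E$ exactly when each $n_e$ is an element of $\NN$ nearest to $\upsilon d_e$. The maximum is nonnegative.

Divide $[-1,M']$ into closed intervals, each containing exactly one point of $\mathcal V$, in its interior. Let $\upsilon$ range over the interval that contains $\nu$. Let $E_\nu$ be the set of edges with $\nu d_e-\frac12\in\NN$. Let $n^-_e$ be the integer nearest to $\nu d_e$, rounded down for $e\in E_\nu$. The maximum of \eqref{power} is attained at $n^-$ if $\upsilon\leq\nu$, and at $n^-+\one_{E_\nu}$ if $\upsilon\geq\nu$. Both vectors are symmetric, hence balanced. For every $n$ not of the form $n^-+\one_Y$ with $Y\subset E_\nu$, \eqref{power} is smaller than the maximum by a fixed positive amount.

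Put $d(Y)=\sum_{e\in Y}d_e$ and $D=d(E_\nu)$. Since $\|n^-+\one_Y\|^2-\|n^-\|^2=2\nu d(Y)$, \eqref{finite} becomes
\begin{equation*}
\frac{\tau(\lambda)}{c_{n^-}\lambda^{-\|n^-\|^2/2}e^{i\lambda d\cdot n^-}}=\mathcal E(\mu)+O\big(|\lambda|^{-\delta}(1+|e^{iD\mu}|)\big),\qquad\mu=\lambda+i\nu\log\lambda,
\end{equation*}
for some $\delta>0$. Here
\begin{equation*}
\mathcal E(\mu)=\sum_{Y\subset E_\nu,\ \one_Y\text{ balanced}}\frac{c_{n^-+\one_Y}}{c_{n^-}}\,e^{id(Y)\mu}.
\end{equation*}
The extreme frequencies $0$ and $D$ of this exponential sum have nonzero coefficients. We use the standard properties of such sums \cite[Chapter 12]{BC}. The zeros lie in a horizontal strip. The number of zeros with real part in an interval of length $r$ is $Dr/2\pi+O(1)$. For each $\delta'>0$, we have $|\mathcal E(\mu)|\geq c(1+|e^{iD\mu}|)$ at distance at least $\delta'$ from the zeros.

For small $\delta'$, the components of the $\delta'$-neighborhood of the zeros have bounded diameter. The map $\lambda\mapsto\mu$ is injective on $\re\lambda>\nu$, with $\re\mu=\re\lambda+o(1)$ and $\im\mu=\im\lambda+\nu\log\re\lambda+o(1)$ in our region. Rouch\'e's theorem on each component and Proposition \ref{zeros} give the first two assertions, because $D=2\sum_{\mathcal P_\nu}d_{jk}$.

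If $\mathcal P_\nu$ is a single pair, only $Y=\emptyset$ and $Y=E_\nu$ are balanced. Lemma \ref{coeff} then gives $\mathcal E(\mu)=1-C_\nu e^{2id_{jk}\mu}$. Its zeros are simple, and the corresponding zeros of $\tau$ are at distance $O(|\lambda|^{-\delta})$ from them in the variable $\mu$. Solving for $\lambda$ gives the formula for $\lambda_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corI}]
By Theorem \ref{thmL}, the resonances determine the function $\nu\mapsto\sum_{\mathcal P_\nu}d_{jk}$. The first point of its support is $1/(2\max d_{jk})$, and the value there gives the number of pairs at maximal distance. Subtracting the contribution of these pairs and repeating, we find all the distances, and hence $N$.

Boutin and Kemper \cite{BK} proved that an $N$-point configuration in the plane, outside the zero set of a nonzero polynomial, is determined up to isometry and relabeling by its unordered list of distances. Outside a further null set, the ratio of the distances of any two different pairs is irrational. Then each $\mathcal P_\nu$, $\nu\in\mathcal V$, is a single pair. Along the corresponding string, $\im\lambda_\ell+\nu\log\re\lambda_\ell$ tends to $\frac1{2d_{jk}}\log|C_\nu|$. As $S$ is known, \eqref{Cnu} gives $\sin\pi\alpha_j\sin\pi\alpha_k$ for every pair. For $N\geq3$ these products determine their positive factors.
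\end{proof}

\section{The Weyl law}
We choose $\epsilon\leq\epsilon_0$ small, and then $\psi_0\leq\psi_1(\epsilon)$ small, both depending only on $S$. Let $\mathcal T=\{t\in[0,\infty)^E:|t|\leq\epsilon\}$ and
\begin{equation}\label{defg}
g(\psi)=\max_{t\in\mathcal T}H(t,\psi),\qquad|\psi|<\psi_0.
\end{equation}
By \eqref{Hbound}, $g(\psi)=0$ for $\psi\leq0$. From \eqref{defH},
\begin{equation}\label{derivs}
\partial_{t_e}H=d_e\sin\psi+t_e\log t_e+O(|t|),\qquad\partial_t^2H=\operatorname{diag}(\log t_e)+O(1).
\end{equation}
In particular $H$ is strictly concave on $\mathcal T$.

\begin{lemma}\label{indicator}
For $0<\psi<\psi_0$ the maximizer $t^*(\psi)$ is symmetric and lies in the interior of $\mathcal T$. The function $g$ is real analytic on $(0,\psi_0)$, where $g,g',g''>0$. As $\psi\downarrow0$,
\begin{equation*}
g(\psi)\to0,\qquad g'(\psi)\sim\frac{\|d\|^2\psi}{\log(1/\psi)},\qquad g''(\psi)\sim\frac{\|d\|^2}{\log(1/\psi)}.
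\end{equation*}
\end{lemma}
\begin{proof}
The maximizer is unique, hence symmetric. Since $H(t^*,\psi)\geq0$, \eqref{Hbound} gives $|t^*|=O(\psi/\log(1/\psi))$. So $|t^*|<\epsilon$ and $g\to0$. If $t_e^*=0$, then $\partial_{t_e}H>0$ at $t^*$ by \eqref{derivs}, which is impossible. Thus $t^*$ is a nondegenerate interior critical point, and it depends analytically on $\psi$. By \eqref{derivs}, $t_e^*\sim d_e\psi/\log(1/\psi)$. Therefore
\begin{equation*}
g'=\partial_\psi H=\cos\psi\,(d\cdot t^*)+O(|t^*|^3),\qquad g''=\partial_\psi^2H+\partial_\psi\partial_tH\cdot(-\partial_t^2H)^{-1}\partial_\psi\partial_tH.
\end{equation*}
At $t^*$ we have $\partial_\psi^2H=O(\psi^2)$, $\partial_\psi\partial_tH=d+o(1)$, and $-\partial_t^2H=\log(1/\psi)(I+o(1))$. This gives the asymptotics, and positivity follows for small $\psi_0$.
\end{proof}

The next proposition shows that the terms of the Fredholm series do not cancel.

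\begin{proposition}\label{growth}
As $r\to\infty$, uniformly for $|\psi|<\psi_0$,
\begin{equation*}
\log|\tau(re^{-i\psi})|\leq r^2g(\psi)+O(r).
\end{equation*}
For each $\psi$ with $0<|\psi|<\psi_0$ there is $C_\psi$ such that every interval $[R,R+C_\psi]$ with $R$ large contains a point $r$ at which
\begin{equation*}
\log|\tau(re^{-i\psi})|\geq r^2g(\psi)-C_\psi r.
\end{equation*}
\end{proposition}
\begin{proof}
The upper bound follows from Lemma \ref{tail} and \eqref{size}, since $r\mathcal T$ contains only polynomially many lattice points. If $\psi<0$, then \eqref{size} and \eqref{Hbound} give $|Z_n|\leq Ce^{-c|\psi|r|n|}$ for $n\in r\mathcal T$. So $\tau\to1$ on the ray, and the lower bound holds.

Fix $\psi>0$. Below, $C$ depends only on $S$, while the threshold for $r$ may depend on $\psi$ and the fluxes. For real $n\in r\mathcal T$ put
\begin{equation*}
f(n)=r^2H(n/r,\psi)+\kappa\cdot n.
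\end{equation*}
Let $w$ solve $\partial_t^2H(t^*,\psi)w=-\kappa$. Then $n^*=rt^*+w$ is symmetric, and $\nabla f(n^*)=o(1)$ as $r\to\infty$.

Let $\delta=1/(4|E|)$. Since $t^*_e>0$, the set of $r$ for which $n_e^*$ is within $\delta$ of $\ZZ+\frac12$ is periodic, of density $2\delta$. These densities add up to $\frac12$. Hence every sufficiently long interval contains an $r$ that lies in none of these sets. For such $r$, let $n^0$ be the lattice point nearest to $n^*$. It is symmetric, hence balanced, and $|n^0_e-n^*_e|\leq\frac12-\delta$ for all $e$. We show that $Z_{n^0}$ dominates.

Put $\ell_e=\log(1/t_e^*)\geq\log(1/\epsilon)$. By \eqref{derivs}, $|\partial_{n_e}f(n^0)|\leq(\frac12-\delta)\ell_e+C$. Let $k\in\ZZ^E$ with $n^0+k\in r\mathcal T$. Taylor's formula and \eqref{derivs} give
\begin{equation*}
f(n^0+k)-f(n^0)\leq\sum_e\Big[\Big(\frac12-\delta\Big)\ell_e|k_e|+k_e^2\int_0^1(1-s)\log\frac{n^0_e+sk_e}r\,ds\Big]+C\|k\|^2.
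\end{equation*}
If $k_e\leq n_e^0$, the logarithm is at most $1-\ell_e$. Since $|k_e|\leq k_e^2$, the bracket is then at most $(\frac12-\delta\ell_e)k_e^2$. If $k_e>n_e^0$, the logarithm is at most $\log\epsilon$, and $k_e\geq rt_e^*/2$. For large $r$ the bracket is then at most $-\delta\log(1/\epsilon)k_e^2$. When $k\neq0$, the remaining terms in \eqref{size} change by at most $C\|k\|^2$. Hence
\begin{equation*}
|Z_{n^0+k}|\leq|Z_{n^0}|\exp\big(-(\delta\log(1/\epsilon)-C)\|k\|^2\big),\qquad k\neq0.
\end{equation*}
We choose $\epsilon$ so small that the sum of these exponentials over $k\neq0$ is at most $\frac12$. By Lemma \ref{tail}, $|\tau|\geq\frac12|Z_{n^0}|-O(e^{-r})$. Finally, \eqref{size} gives $\log|Z_{n^0}|=r^2g(\psi)+O(r)$, and $g(\psi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
On the sector $|\arg z|<\psi_0$ consider
\begin{equation*}
v_r(z)=r^{-2}\log|\tau(rz)|,\qquad v(z)=|z|^2g(-\arg z).
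\end{equation*}
The functions $v_r$ are subharmonic. By Proposition \ref{growth}, $v_r\leq v+o(1)$ locally uniformly, and for each nonreal $z$ there are points $z_r\to z$ with $v_r(z_r)\to v(z)$. We apply the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. Every sequence $r\to\infty$ has a subsequence along which $v_r$ converges in $L^1_{\rm loc}$ to a subharmonic function $\tilde v$, and then $\limsup v_r(z_r)\leq\tilde v(z)$ whenever $z_r\to z$. It follows that $\tilde v=v$ almost everywhere. Thus $v_r\to v$ in $L^1_{\rm loc}$.

By Proposition \ref{zeros}, $\frac1{2\pi}\Delta v_r=r^{-2}\sum_\lambda\delta_{\lambda/r}$, summed over the resonances with multiplicity. These positive measures therefore converge weakly to $\frac1{2\pi}\Delta v$. By Lemma \ref{indicator}, $g$ is $C^1$ across $\psi=0$ with locally bounded $g''$. So $\Delta v$ is absolutely continuous, with density $(4g+g'')(-\arg z)$. Evaluate the measures on $\{\frac12<|z|\leq1,\ |\arg z|\leq\psi\}$, and recall that there are no resonances with $\im\lambda>0$. We obtain
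\begin{equation*}
\mathcal N(r,\psi)-\mathcal N(r/2,\psi)=\tfrac34c(\psi)r^2+o(r^2),
\end{equation*}
where
\begin{equation}\label{defc}
c(\psi)=\frac1{4\pi}\Big(g'(\psi)+4\int_0^\psi g(s)\,ds\Big).
\end{equation}
Summing over dyadic scales gives the Weyl law. The function $H$, and hence $c$, depends only on $S$. The other properties of $c$ follow from Lemma \ref{indicator}, because $\|d\|^2=2\sum_{j<k}d_{jk}^2$.
\end{proof}

\begin{remark}
By Theorem \ref{thmL}, for $M\notin\mathcal V$ the number of resonances with $1\leq\re\lambda\leq r$ and $-\im\lambda\leq M\log\re\lambda$ is
\begin{equation*}
\frac r\pi\sum_{j<k}d_{jk}\Big\lfloor Md_{jk}+\frac12\Big\rfloor+O(1).
\end{equation*}
For large $M$ the coefficient of $r$ is close to $\frac M\pi\sum_{j<k}d_{jk}^2$. So the same geometric quantity governs the logarithmic regions and the small sectors.
\end{remark}

\begin{remark}
As $\alpha_j$ tends to an integer, the diffraction at $a_j$ disappears. By \eqref{Cnu}, a string attached to a single pair containing $j$ then moves down, but it keeps its slope and its density. The constant $c(\psi)$ does not change at all, so the error term in Theorem \ref{thmW} should not be expected to be uniform in this limit.
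\end{remark}

\end{document}
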